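\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}

\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}

\title{Not even large mutations connect:\\ a robust failure of the Cordovil--Las Vergnas conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu and Knauer showed that, for $r\geq7$ and large $n$, the uniform oriented matroids of rank $r$ on $n$ elements are not connected by changing one chirotope sign at a time. We show that they remain disconnected when one step may change $\varepsilon n^{r-6}$ signs, and even $\varepsilon n^{r-4}$ signs if $r\equiv1\pmod 3$, where $\varepsilon=\varepsilon(r)>0$. Steps of $n^{r-1}$ signs do connect them, so the exponent is optimal up to an additive constant. For every fixed step size the number of components is $2^{\Theta(n^{r-1})}$.
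\end{abstract}

\section{Introduction}

A uniform oriented matroid of rank $r$ on $n$ elements is given by its chirotope, a list of $\binom nr$ signs modeled on the determinants of $n$ generic vectors in $\mathbb R^r$. By the theorem of Folkman and Lawrence~\cite{FL78} it can be drawn as an arrangement of pseudospheres in general position. The smallest possible modification is a \emph{mutation}, which reverses a single sign and turns one simplicial cell of the arrangement inside out. Mutations connect all realizable uniform oriented matroids with given parameters~\cite{RS88}, and all uniform oriented matroids of rank $3$ on a given set~\cite{Rin56,KM23}. For a long time this was expected to be the general picture.

\begin{conjecture}[Cordovil--Las Vergnas, see~\cite{RS88}]\label{conj}
For all $n$ and $r$, the uniform oriented matroids of rank $r$ on a fixed $n$-element set are connected by mutations.
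\end{conjecture}

Gu and Knauer~\cite{GK26} recently refuted Conjecture~\ref{conj} for all $r\geq7$ and $n\geq r+17$. For fixed $r\geq10$ they also found $2^{\Omega(n^{r-8})}$ components. Their starting point is an oriented matroid of rank $4$ with an element that lies in no mutation. Such examples are due to Richter-Gebert~\cite{Ric93}, Bokowski and Rohlfs~\cite{BR01}, and Hall~\cite{Hal04}. Gluing two of them at this element yields an oriented matroid without simplicial topes, and no mutation leads out of the set of its uniform perturbations.

This leaves room for a repair of the conjecture, in which a step may reverse several signs at once. We show that no such repair works unless the steps are very large.

Two uniform oriented matroids differ by a \emph{$k$-mutation} if they have chirotopes that disagree on at most $k$ of the $r$-subsets. Let $\overline{\G}^{n,r}_k$ be the graph of $k$-mutations on the uniform oriented matroids of rank $r$ on a fixed $n$-set. Let $\G^{n,r}_k$ be its quotient by reorientation, and $\underline{\G}^{n,r}_k$ its quotient by reorientation and relabeling. For $k=1$ these are the three mutation graphs of~\cite{KM23,GK26}. We write $c(G)$ for the number of components of a graph $G$, and put
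\[
 \rho=\rho(r)=3\left\lfloor\frac{r-4}{3}\right\rfloor\in\{r-4,\,r-5,\,r-6\}.
\]

\begin{restatable}{theorem}{mainRobust}\label{thm:main}
For every $r\geq7$ there is an $\varepsilon>0$ such that, for all positive integers $n,k$ with $k\leq\varepsilon n^{\rho}$, the graphs $\overline{\G}^{n,r}_k$, $\G^{n,r}_k$ and $\underline{\G}^{n,r}_k$ are disconnected, and
\[
 \log_2 c\bigl(\overline{\G}^{n,r}_k\bigr)\ \geq\ \varepsilon\left(\frac{n}{k^{1/\rho}}\right)^{r-1}.
\]
For fixed $r\geq7$ and fixed $k\geq1$, each of the three graphs has $2^{\Theta(n^{r-1})}$ components.
\end{restatable}

The range of $k$ cannot be extended much further.

\begin{restatable}{proposition}{mainConnected}\label{prop:connected}
If $n\geq r\geq1$ and $k\geq\binom{n-1}{r-1}$, then $\overline{\G}^{n,r}_k$ is connected, and hence so are its two quotients.
\end{restatable}

Let $\kappa(n,r)$ be the least $k\geq1$ for which $\overline{\G}^{n,r}_k$ is connected. Conjecture~\ref{conj} says that $\kappa(n,r)=1$, and the theorem of Gu and Knauer says that $\kappa(n,r)\geq2$ in their range. For fixed $r\geq7$ we obtain
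\[
 \Omega(n^{\rho})\ \leq\ \kappa(n,r)\ \leq\ O(n^{r-1}).
\]
We have not been able to close the remaining gap, and our method does not reach ranks below $7$.

\begin{question}
Is $\kappa(n,r)=\Theta(n^{r-1})$ for every fixed $r\geq4$?
\end{question}

The use of parallel connections at a mutation-free element, and of their uniform perturbations as an invariant, is taken from~\cite{GK26}. What we add is a rigidity property, Proposition~\ref{prop:rigid}, which restricts every way of violating the signs of such a parallel connection and not only the violations of one sign. It becomes a polynomial lower bound once every element is replaced by many copies. For the count we place the construction at the points of a grid, as in the usual lower bounds on the number of oriented matroids, see~\cite[Section~7.4]{BLSWZ99}. This requires a mutation-free element whose contraction is realizable, which we construct in Section~\ref{sec:gadget}. The gap between the number of differing signs and the number of mutations has also been studied by Marc~\cite{Mar26}, who used it to prove that computing distances in mutation graphs is NP-hard.

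\section{Oriented matroid preliminaries}\label{sec:prelim}

Our terminology is that of~\cite{BLSWZ99}. A chirotope of rank $r$ on $E$ is \emph{uniform} if it is nonzero on all $r$-subsets. The chirotopes $\chi$ and $-\chi$ describe the same oriented matroid. For an ordered independent set $A$, the contraction $\chi/A$ is the map $\chi(A,\cdot)$. We use three standard tools.

\paragraph{Lines.}
An alternating map that takes values in $\{+,-\}$ on the ordered $r$-subsets of $E$ is a chirotope if and only if its contraction by each $(r-2)$-set $A$ is a chirotope of rank $2$ \cite[Theorem~3.6.2]{BLSWZ99}. We call $A$ a \emph{line}. The contraction records the cyclic order in which the other elements cross this projective line. A single sign of a uniform rank-$2$ chirotope can be reversed precisely when the two elements are neighbors in the cyclic order, and the reversal exchanges them. So an $r$-set $B$ is a mutation if and only if, on each line $A\subseteq B$, the two elements of $B\setminus A$ are neighbors. This is also equivalent to $B$ bounding a simplicial cell \cite[Section~7.3]{BLSWZ99}. An element that belongs to no mutation is \emph{mutation-free}.

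\paragraph{Lexicographic extensions.}
Given an ordered basis $(b_1,\dots,b_r)$ of a chirotope $\chi$, one obtains an extension by a new element $p$ by letting $\chi(p,S)$ be the first nonzero term of
\[
 \chi(b_1,S),\ \dots,\ \chi(b_r,S),
\]
and $0$ if there is none \cite[Section~7.2]{BLSWZ99}. We have $\chi(p,S)\neq0$ for every independent $(r-1)$-set $S$. In particular, uniformity is preserved.

\paragraph{Parallel connections.}
Let $\HH_1,\dots,\HH_K$ be oriented matroids on sets $E_i\cup\{g\}$, where the $E_i$ are disjoint and $g$ is neither a loop nor a coloop in any of them. The sign vectors whose restriction to each $E_i\cup\{g\}$ is a covector of $\HH_i$ are the covectors of an oriented matroid, the \emph{parallel connection} of Hochst\"attler and Nickel~\cite{HN11}. Its underlying matroid is the parallel connection of the underlying matroids.

\section{A mutation-free element with realizable contraction}\label{sec:gadget}

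The following example has the same size as Hall's~\cite{Hal04}, and we do not claim that it is a different oriented matroid. We give an explicit construction because we need the last assertion.

\begin{proposition}\label{prop:gadget}
There is a uniform oriented matroid $\HH$ of rank $4$ on $13$ elements with a mutation-free element $g$ such that $\HH/g$ is realizable.
\end{proposition}

\begin{proof}
We start with six lines in the projective plane, lift each of them to two nearly equal planes, and perform twelve mutations.

\emph{Six lines.} For $s,t,u\in\{1,-1\}$ consider the following linear forms on $\mathbb R^3$.
\[
\begin{array}{c|ccc}
 i & A_s & B_t & C_u\\ \hline
 a_i & x_2+2sx_3 & x_3+2tx_1 & x_1+2ux_2\\
 h_i & sx_1 & tx_2 & ux_3
\end{array}
\]
The six indices fall into three classes, which a cyclic shift of the coordinates permutes in the order $A\to B\to C\to A$. Let $v_{ij}$ be a vector representing the point $a_i=a_j=0$. For $A_1,A_{-1}$ we can take $(1,0,0)$. For $A_s,B_t$ we can take $(1,4st,-2t)$, where $h_{A_s}=s$, $h_{B_t}=4s$ and $a_{C_u}=1+8stu$. It follows that no three of the lines $a_i=0$ are concurrent, and that:
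\begin{enumerate}
\item[(i)] If $i,j$ are in the same class, then $h_i(v_{ij})=-h_j(v_{ij})\neq0$. If the class of $j$ follows that of $i$, then $h_j(v_{ij})=4h_i(v_{ij})\neq0$.
\end{enumerate}
Parametrize the line $a_{A_s}=0$ by $(1,2s\lambda,-\lambda)$. It meets the line of $A_{-s}$ at $\lambda=0$, those of class $C$ at $\lambda=\pm1/4$, and those of class $B$ at $\lambda=\pm2$, while $h_{A_s}$ vanishes at $\lambda=\infty$. Hence:
\begin{enumerate}
\item[(ii)] On the line $a_i=0$, the two crossings next to the zero of $h_i$ are the points $v_{ij}$ with $j$ in the class following that of $i$.
\end{enumerate}

\emph{Thirteen planes.} On $\mathbb R^3\times\mathbb R$, with coordinates $(x,z)$, put
\[
 g=z,\qquad f_i=a_i-o_iz,\qquad f_i^{\pm}=f_i\pm\delta\,(z-\eta h_i).
\]
Here the $o_i$ are generic numbers close to $1$, then $\eta>0$ is chosen sufficiently small, and then $\delta>0$ is chosen sufficiently small. The planes $g$ and $f_i^\pm$ determine two kinds of lines outside $g$.
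\begin{enumerate}
\item[(a)] For $i\neq j$, the line $\{f_i^\alpha,f_j^\beta\}$ has three crossings near $(v_{ij},0)$. They are with $g$, $f_i^{-\alpha}$ and $f_j^{-\beta}$, at heights $z=0$, $\eta h_i(v_{ij})+O(\eta^2)$ and $\eta h_j(v_{ij})+O(\eta^2)$. The other eight crossings stay away from $g$ as $\eta,\delta\to0$. We call them \emph{far}.
\item[(b)] The line $\{f_i^+,f_i^-\}$ is close to the line $a_i=z=0$. It crosses $g$ at the zero of $h_i$, and it crosses $f_j^+$ and $f_j^-$ consecutively near $(v_{ij},0)$.
\end{enumerate}
By (i) and the choice of the $o_i$, the crossings on each of these lines are distinct. So the thirteen forms define a uniform oriented matroid $\HH_0$.

If $i,j$ lie in different classes, then $\{f_i^+,f_i^-,f_j^+,f_j^-\}$ is a mutation of $\HH_0$, by (i), (a) and (b). On any line these twelve mutations exchange disjoint pairs of neighbors. We may therefore perform all of them, and we call the result $\HH$. No sign involving $g$ has changed, so $\HH/g=\HH_0/g$ is realizable.

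\emph{No mutation of $\HH$ contains $g$.} Suppose first that $\{g,f_i^+,f_i^-,f_j^\beta\}$ is a mutation. By (b) and (ii), the class of $j$ follows that of $i$. By (a) and (i), the line $\{f_i^+,f_j^\beta\}$ of $\HH_0$ has the consecutive crossings $g,f_i^-,f_j^{-\beta}$. In $\HH$ their order is $g,f_j^{-\beta},f_i^-$, and the far crossings lie on the other arc between $g$ and $f_i^-$. So these two elements are not neighbors, a contradiction.

Any other mutation containing $g$ involves three different indices. Our exchanges do not affect whether $g$ is next to a far crossing, so it is also a mutation of $\HH_0$. It thus bounds a tetrahedral cell in $z\geq0$ with base in $g$. Each base vertex is close to some $(v_{ij},0)$. The edge leading up from it is not crossed, so $h_i(v_{ij})<0$ and $h_j(v_{ij})<0$ by (a). By (i) the three indices are $A_s,B_t,C_u$ for some $s,t,u$, and up to positive factors the three vectors $v_{ij}$ are
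\[
 (-s,-4t,2st),\qquad (2tu,-t,-4u),\qquad (-4s,2su,-u).
\]
The form $a_{A_{-s}}$ takes the values $-8t$, $8su-t$ and $4su$ on them. These must have the same sign, so $stu=-1$. By cyclic symmetry we may assume $t=-1$. Then $u=s$, and the three values are positive.

The apex of the cell is close to $(x,1)$, where $a_{A_s}(x)=a_{B_{-1}}(x)=a_{C_s}(x)=1$. Solving gives $x_3=(4s-3)/7$, and so
\[
 a_{A_{-s}}(x)-1=-4sx_3=-\tfrac47(4-3s)<0.
\]
Hence the planes $f^\pm_{A_{-s}}$ separate the apex from the base, again a contradiction.
\end{proof}

\section{Rigidity of parallel connections}\label{sec:rigid}

We first show that a mutation-free pseudoplane cannot be pushed across any nonempty set of vertices that all lie on one other pseudoplane.

\begin{lemma}\label{lem:plane}
Let $\ZZ$ be a uniform oriented matroid of rank $4$ on $D\cup\{x,y\}$ with chirotope $\zeta$, such that $x$ is mutation-free in $\ZZ\setminus y$. Let $f\in D$ and $\sigma\in\{+,-\}$. If $\zeta(y,V)=\sigma\zeta(x,V)$ holds for all triples $V\subseteq D\setminus\{f\}$, then it holds for all triples $V\subseteq D$.
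\end{lemma}

\begin{proof}
Reorient $y$ so that $\sigma=+$, and represent $\ZZ$ by pseudospheres in $S^3$. Let $\Lambda$ be the open region on the positive side of $x$ and the negative side of $y$. A triple $V$ violates the equation exactly when one of its two antipodal vertices lies in $\Lambda$. So all vertices in $\Lambda$ lie on $f$. Suppose that there is at least one.

On the $2$-sphere $f$, the region $\Lambda$ is a lune. Each element of $D\setminus\{f\}$ traverses it in an arc from $x$ to $y$, and two such arcs cross at most once. A vertex in the lune determines a triangle, with base on $x$, whose two other sides follow its two arcs to $x$. Call such a side \emph{free} if there is no vertex in its interior.

We use the familiar minimal triangle argument for pseudolines. The first vertex on an arc, counted from $x$, has a free side. Among the vertices with a free side, choose $v$ with an inclusion-minimal triangle. If its other side is not free, let $v'$ be the vertex on that side closest to $x$. The second arc through $v'$ enters the triangle and cannot leave it through either side, so it ends on the base. Then $v'$ has a free side and a smaller triangle. Therefore both sides at $v$ are free.

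Let $v$ lie on $f,p,q$. The pseudocircle $p\cap q$ meets $\Lambda$ in an arc from $x$ to $y$. This arc has no vertex other than $v$, since it meets $f$ only there. So three edges of the arrangement, one on each line through $v$, lead from $v$ directly to $x$. They span a tetrahedral cell of the subarrangement $\{f,p,q,x\}$. Every other element of $D$ has all four vertices of this cell on the same side, and hence misses the cell. Thus $\{f,p,q,x\}$ is a mutation of $\ZZ\setminus y$, a contradiction.
\end{proof}

From now on fix $r\geq7$ and write $r=3K+1+s$ with $K\geq2$ and $s\in\{0,1,2\}$. Note that $r-\rho=4+s$. Let $\PP$ be the parallel connection at $g$ of $K$ copies of $\HH$, on the sets $E_1\cup\{g\},\dots,E_K\cup\{g\}$. The bases of $\PP\setminus g$ are the sets that meet one $E_i$ in four elements and every other $E_j$ in three. We call those four elements the \emph{large part} of the basis. The description of the covectors gives two further facts.
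\begin{enumerate}
\item[(P1)] $\PP/g$ is a direct sum of copies of $\HH/g$, and so it is realizable.
\item[(P2)] Let $S$ consist of three elements from each $E_i$ with $i\neq j$. Then $\PP/S$ restricts to $\HH$ on $E_j\cup\{g\}$, and each of its other elements is parallel or antiparallel to $g$.
\end{enumerate}
For (P2), note that a covector of $\HH$ that vanishes on three given elements other than $g$ is determined by its sign at $g$, and that this sign can be prescribed arbitrarily.

Let $\M$ be $\PP\setminus g$ with $s$ coloops added. This is the construction of~\cite{GK26}, with $\HH$ in the role of Hall's example. It has rank $r$. We write $E$ for its ground set and fix a chirotope $\mu$ of $\M$. For a uniform chirotope $\chi$ of rank $r$ on $E$, let
\[
 W(\chi)=\{B : B\text{ is a basis of }\M\text{ and }\chi(B)\neq\mu(B)\}.
\]
It follows from~\cite{GK26} that $W(\chi)$ cannot become nonempty through a single mutation. We need the following stronger statement.

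\begin{proposition}\label{prop:rigid}
If $W(\chi)\neq\emptyset$, then at most $4+s$ elements belong to all members of $W(\chi)$.
\end{proposition}

\begin{proof}
The coloops lie in all bases. After contracting them we may assume $s=0$. A basis has at most four elements in any $E_i$. So it suffices to exclude that all members of $W=W(\chi)$ contain two given elements $e\in E_l$ and $f\in E_j$ with $l\neq j$. Suppose they do.

We use the following observation twice. Let $B$ be a basis whose large part is not in $E_j$, let $y$ be an element of its large part, and put $S=B\setminus(E_j\cup\{y\})$. Let $x\in E\setminus(B\cup E_j)$. Then $S\cup Q$ is a basis for each $4$-set $Q\subseteq E_j\cup\{x\}$, and we claim:
\begin{equation}\label{eq:step}
 \text{if none of these bases $S\cup Q$ is in $W$, then $B\notin W$.}
\end{equation}
Indeed, let $\ZZ$ be the restriction of $\chi/S$ to $E_j\cup\{x,y\}$. By the hypothesis and (P2), $\ZZ\setminus y$ is a copy of $\HH$ in which $x$, possibly reoriented, takes the place of $g$. Also by (P2), there is a sign $\sigma$ with $\mu(S,y,V)=\sigma\mu(S,x,V)$ for all triples $V\subseteq E_j$. If $f\notin V$, then neither of these two bases is in $W$, so the same equation holds for $\chi$. By Lemma~\ref{lem:plane} it holds for $\chi$ and all $V$. For $V=B\cap E_j$ we get
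\[
 \chi(S,y,V)=\sigma\chi(S,x,V)=\sigma\mu(S,x,V)=\mu(S,y,V),
\]
which proves~\eqref{eq:step}.

Suppose that some $B\in W$ has its large part in $E_l$. Take $y=e$ and any $x\in E_l\setminus B$. The bases $S\cup Q$ do not contain $e$, so they are not in $W$, and \eqref{eq:step} gives a contradiction. Hence no member of $W$ has its large part in $E_l$. By symmetry, none has its large part in $E_j$.

Now let $B\in W$ be arbitrary. Take any $y$ in its large part, and again $x\in E_l\setminus B$. The large part of each $S\cup Q$ lies in $E_j$ or in $E_l$. So none of these bases is in $W$, and \eqref{eq:step} gives the final contradiction.
\end{proof}

Let $\chi$ be a uniform chirotope of rank $r$ on any set. A \emph{$t$-fold copy} of $\M$ in $\chi$ is a family of disjoint $t$-sets $(X_e)_{e\in E}$ such that
\begin{equation}\label{eq:copy}
 \chi(x_1,\dots,x_r)=\mu(e_1,\dots,e_r)
\end{equation}
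whenever $(e_1,\dots,e_r)$ is a basis of $\M$ and $x_i\in X_{e_i}$ for all $i$. Let $b$ be the number of bases of $\M$, a constant that depends only on $r$.

\begin{lemma}\label{lem:amplify}
Let $\chi,\chi'$ be uniform chirotopes that disagree on fewer than $(t/b)^\rho$ of the $r$-subsets. Then every $t$-fold copy of $\M$ in $\chi$ is also a $t$-fold copy in $\chi'$.
\end{lemma}

\begin{proof}
Let $(X_e)$ be a $t$-fold copy in $\chi$. A \emph{lift} of $F\subseteq E$ is a choice of one element of $X_e$ for each $e\in F$. A lift of a basis is \emph{wrong} if \eqref{eq:copy} fails on it for $\chi'$. For a basis $B$ and a lift $\varphi$ of a set $F\subseteq B$, let $p(B,\varphi)$ be the proportion of wrong lifts among the $t^{r-|F|}$ lifts of $B$ that extend $\varphi$. If the conclusion fails, then $p(B,\varphi)=1$ for some lift $\varphi$ of some basis $F=B$.

Suppose that $p(B,\varphi)=p>0$ and $|F|>4+s$. Extend $\varphi$ to a lift of $E$ uniformly at random, and view the restriction of $\chi'$ to this lift as a chirotope on $E$. With probability $p$ the induced lift of $B$ is wrong. In that case Proposition~\ref{prop:rigid} provides a basis that does not contain $F$ and whose induced lift is also wrong. Hence there is one basis $B'\not\supseteq F$ whose induced lift is wrong with probability at least $p/b$. That is,
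\[
 p\bigl(B',\varphi|_{F\cap B'}\bigr)\geq p/b,\qquad |F\cap B'|<|F|.
\]
After at most $r-(4+s)=\rho$ such steps we have $|F|\leq r-\rho$ and a proportion of at least $b^{-\rho}$. This gives at least $(t/b)^\rho$ wrong lifts, and $\chi$ and $\chi'$ disagree on each of them.
\end{proof}

\begin{lemma}\label{lem:real}
A realizable uniform chirotope contains no $t$-fold copy of $\M$, for any $t\geq1$.
\end{lemma}

\begin{proof}
Otherwise some realizable uniform $\chi$ on $E$ has $W(\chi)=\emptyset$. Negating one vector of a realization makes $W$ nonempty. Join the two vector configurations by a generic path. Along it only one determinant vanishes at a time, as in~\cite{RS88}. When $W$ first becomes nonempty it therefore consists of a single basis. This contradicts Proposition~\ref{prop:rigid}, because $r>4+s$.
\end{proof}

\section{Components of the $k$-mutation graphs}\label{sec:components}

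We now build uniform oriented matroids in which each of many prescribed subsets may or may not be a copy of $\M$, independently of the others.

\begin{lemma}\label{lem:uniform}
There is a uniform chirotope $\psi$ of rank $r$ on $E\cup\{g\}$ that agrees with $\mu$ on all bases of $\M$ and for which $\psi/g$ is realizable.
\end{lemma}

\begin{proof}
Start from $\PP$ with the $s$ coloops added, with the chirotope that extends $\mu$. Its contraction by $g$ is realizable by (P1). Treat the elements $e\in E$ one after another. Choose a basis $(e,b_2,\dots,b_r)$ of the current chirotope, form its lexicographic extension, delete $e$, and give the name $e$ to the new element.

This step keeps every nonzero sign. It also keeps the contraction by $g$ realizable. Indeed, in a realization we replace the vector $e$ by $e+\tau b_2+\dots+\tau^{r-1}b_r$ for small $\tau>0$, where $g$ is read as the zero vector. Finally, adding the new $e$ to any independent set of at most $r-1$ other elements gives an independent set. By induction, every set of at most $r$ elements chosen among $g$ and the treated elements is independent. So the final chirotope is uniform.
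\end{proof}

Put $d=r-1$ and $[m]=\{1,\dots,m\}$.

\begin{lemma}\label{lem:grid}
There is a constant $C=C(r)$ with the following property. For every $m\geq1$ there are a set $N$ with $|N|\leq Cm$, subsets $N_v\subseteq N$ for $v\in[m]^d$, each identified with $E$, and uniform chirotopes $\chi_J$ of rank $r$ on $N$ for $J\subseteq[m]^d$, such that $\chi_J|_{N_v}$ equals $\psi|_E$ for $v\in J$ and is realizable for $v\notin J$.
\end{lemma}

\begin{proof}
Since $\psi/g$ is uniform and realizable, there are vectors $w_e\in\mathbb Z^d$ with
\[
 \operatorname{sign}\det(w_{e_1},\dots,w_{e_d})=\psi(e_1,\dots,e_d,g).
\]
Let $L=\max_e\|w_e\|_1$. Let $N$ be the set of linear forms $w_e\cdot x-cz$ on $\mathbb R^d\times\mathbb R$, where $e\in E$ and $c$ is an integer with $|c|\leq Lm$. Then $|N|\leq3L|E|m$. Let $N_v$ consist of the forms that vanish at $(v,1)$. There is exactly one for each $e\in E$. Any $d$ of them determine $v$, so two different sets $N_v$ share fewer than $d$ elements.

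Let $\chi_\emptyset$ be the chirotope of a small generic perturbation of $N$. Define $\chi_J$ to be $\psi$ on the $r$-subsets of each $N_v$ with $v\in J$, and $\chi_\emptyset$ on all other $r$-subsets. The restrictions to the sets $N_v$ are as required. It remains to check that $\chi_J/A$ is a chirotope for each $(r-2)$-set $A$.

If $A$ is contained in no $N_v$ with $v\in J$, then $\chi_J/A=\chi_\emptyset/A$. Otherwise the unperturbed forms in $A$ define a projective line. No other form vanishes on this line, since any $d$ of the $w_e$ are independent. The other forms therefore restrict to nonzero vectors in a plane, with one parallel class for each crossing point. Reorient them so that vectors in the same class are positive multiples of each other.

On pairs from different classes, $\chi_J/A$ agrees with this planar configuration. Within a class, we claim that it is given by a linear order. Where $\chi_\emptyset$ is used this is clear. The other classes have the form $N_v\setminus A$ with $v\in J$. On such a class the sign $\psi(A,e,g)$ is that of the determinant of the forms $A,e,z$, so after our reorientation it does not depend on $e$. Thus the class lies in an open half-plane in a realization of the rank-$2$ chirotope $\psi/A$, and the claim follows. Any choice of linear orders on the classes is realized by a small perturbation of the planar configuration. Hence $\chi_J/A$ is a chirotope.
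\end{proof}

\mainRobust*

\begin{proof}
Put
\[
 t=\lfloor bk^{1/\rho}\rfloor+1,\qquad m=\left\lfloor\frac{n}{Ct}\right\rfloor .
\]
Then $k<(t/b)^\rho$ and $t\leq2bk^{1/\rho}$. If $\varepsilon\leq(2bC)^{-\rho}$, then $m\geq1$, and so $m\geq n/(4bCk^{1/\rho})$.

For $J\subseteq[m]^d$, enlarge $\chi_J$ as follows. For each $x\in N$ add $t-1$ elements by lexicographic extensions whose bases begin with $x$. Let $X_x$ consist of $x$ and these elements. Replacing the elements of an $r$-subset of $N$ by arbitrary members of their sets $X_x$ does not change its sign. We now have at most $n$ elements, and further lexicographic extensions give a uniform chirotope $\widehat\chi_J$ on exactly $n$ elements. We use the same labels for all $J$.

If $v\in J$, then $(X_x)_{x\in N_v}$ is a $t$-fold copy of $\M$ in $\widehat\chi_J$. If $v\notin J$, it is a copy in neither $\widehat\chi_J$ nor $-\widehat\chi_J$, by Lemma~\ref{lem:real}. By Lemma~\ref{lem:amplify}, a $k$-mutation does not change whether a given family is a $t$-fold copy in one of the two chirotopes of an oriented matroid. So different sets $J$ give different components, and
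\[
 \log_2c\bigl(\overline{\G}^{n,r}_k\bigr)\geq m^{r-1}.
\]
This is the stated bound, after decreasing $\varepsilon$.

Next consider the property that some reorientation of an oriented matroid has a chirotope containing a $t$-fold copy of $\M$. It is invariant under relabeling, reorientation and $k$-mutations. It holds for $\widehat\chi_J$ when $J\neq\emptyset$, and by Lemma~\ref{lem:real} it fails for all realizable uniform oriented matroids. Hence all three graphs are disconnected.

Finally, the components of $\overline{\G}^{n,r}_k$ over one component of either quotient form an orbit of a group of order at most $2^nn!$. For fixed $k$, all three graphs therefore have at least $2^{\Omega(n^{r-1})-O(n\log n)}=2^{\Omega(n^{r-1})}$ components. They have only $2^{O(n^{r-1})}$ vertices, by~\cite[Corollary~7.4.3]{BLSWZ99}.
\end{proof}

\mainConnected*

\begin{proof}
Call it a \emph{move} to pass from a uniform chirotope to another that differs from it only on $r$-sets containing one common element. A move is a $k$-mutation. We show by induction on $n$ that moves connect any two uniform chirotopes $\chi,\chi'$. For $n\leq r+1$ every assignment of signs is a chirotope, and we can change one sign at a time.

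Let $n\geq r+2$ and fix an element $p$. By induction, moves lead from $\chi\setminus p$ to $\chi'\setminus p$. Consider one of them, with common element $f$. Extend both of its ends lexicographically by $p$, using the same ordered basis avoiding $f$. The two extensions again differ only on sets containing $f$, so they differ by a move. Any two uniform extensions of the same chirotope by $p$ also differ by a move. Alternating these two kinds of moves leads from $\chi$ to $\chi'$.
\end{proof}

\end{document}
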